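\documentclass[prb,aps,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\begin{document}

\title{Anderson Localization and Exact Stability Boundary of the Spin Gap\\
in a Hole-Doped $S=1$ Haldane System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The effect of a random potential on a hole-doped $S=1$ Haldane system is studied rigorously for a $t$-$J$-$V$ chain with valence-bond-solid exchange. For any $J>0$, any $V>-2t$ and any bounded randomness, we prove that the spin gap is open if and only if the chemical potential exceeds $\mu_c=v_+-2t$, where $v_+$ is the upper edge of the potential distribution. Below $\mu_c$ the gap lies between two negative powers of the chain length, while the string order survives. At $V=0$ the gap closes with an essential singularity, its logarithm being of order $-(\mu-\mu_c)^{-1/2}$, and arbitrarily weak randomness localizes the charge on both sides of $\mu_c$. The Haldane gap and its hidden order therefore do not protect the Tomonaga-Luttinger liquid.
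\end{abstract}
\maketitle

Antiferromagnetic chains of integer spin are expected to have a gap above a disordered ground state \cite{hal}. This was proved for the valence-bond-solid (VBS) chain \cite{aklt}, and recently for the $S=1$ Heisenberg ring \cite{oai}. Much less is established when carriers are introduced, as in ${\rm Y_2BaNiO_5}$ \cite{dt}. Fujimoto and Kawakami \cite{fk} bosonized two Hubbard chains with Hund coupling and obtained a Tomonaga-Luttinger (TL) liquid with a spin gap and string order, a picture supported by recent numerical work \cite{lau,nis}. They argued that the Haldane state makes weak randomness irrelevant, and left open whether stronger randomness destroys the gap. Orignac and Giamarchi \cite{og} later found, by renormalization group methods, that spin-gapped repulsive ladders are localized by backscattering generated at second order. On the exact side, Zhang and Arovas \cite{za} constructed eigenstates of the VBS chain with mobile spinless holes. Their string order was examined in \cite{ns,wy}, and in \cite{ns} a gap was inferred from it. To our knowledge this gap has not been proved, and its response to randomness has not been determined.

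In this paper we treat the doped VBS chain in a random potential without any expansion in the doping, the couplings or the randomness. We obtain the exact boundary of the spin-gap phase and two-sided bounds on the way the gap closes. We also prove that the Anderson localization can coexist with the gap at arbitrarily weak randomness.

We first introduce the model. When the Hund coupling $J_H<0$ is large, the electrons of two equally filled Hubbard chains with hopping $t_0$ bind into on-site triplets. In second order these are hard-core $S=1$ bosons with hopping $t=8t_0^2/|J_H|$, a nearest-neighbor interaction and an antiferromagnetic exchange. We leave the interaction as a free parameter, and modify the exchange by adding the biquadratic term of the VBS chain. On an open chain of $L$ sites the Hamiltonian is
\begin{align}
H={}&-t\sum_{i,m}(b^\dagger_{im}b_{i+1,m}+{\rm h.c.})+V\sum_i n_in_{i+1}\nonumber\\
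&+\sum_i(v_i-\mu)n_i+J\sum_iP_{i,i+1},
\label{ham}
\end{align}
where $t,J>0$, $m=x,y,z$ labels the Cartesian spin states, and $n_i=0,1$. The operator $P_{i,i+1}$ projects onto two occupied sites with total spin 2. The potential obeys $v_-\le v_i\le v_+$, and we put $W=v_+-v_-$. The boson density is $\rho=1-\delta=2k_F/\pi$, where $\delta$ is the hole concentration and $k_F$ is the Fermi momentum of the electrons.

Hopping preserves the order of the bosons. We can thus label a state by the positions $X=(x_1<\dots<x_N)$ and by a ``squeezed'' chain of $N$ spins \cite{os,za}, which gives
\begin{equation}
H=H_c+J\sum_{j=1}^{N-1}\chi_jP_j .
\label{sq}
\end{equation}
Here $H_c$ is (\ref{ham}) for spinless hard-core bosons $\tilde b_i$ without the last term, $\chi_j$ is the indicator of $x_{j+1}=x_j+1$, and $P_j$ projects spins $j$ and $j+1$ onto spin 2. Let $E_0$ be the lowest energy of $H_c$ over all $N$. Its eigenvector $\psi$ can be taken nonnegative, with definite $N$. Since $P_j\ge0$, the states $\psi\otimes\Omega^N_{\alpha\beta}$ are ground states of $H$, where
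\[
\Omega^N_{\alpha\beta}=\sum_{\{m\}}(A^{m_1}\cdots A^{m_N})_{\alpha\beta}|m_1\dots m_N\rangle
\]
with $A^m=\sigma^m/\sqrt3$ are the four VBS states. They span the common kernel of the $P_j$ and have total spin 0 or 1 \cite{aklt}. We therefore define the spin gap $\Delta$ as the lowest energy, measured from $E_0$, of a state with total spin at least 2. Our lower bounds hold for all $N$ at once, and our upper bounds for (\ref{ham}) are obtained at the $N$ of $\psi$. Hence it does not matter whether $N$ is kept fixed.

We take expectation values in $\psi$ and the mixture $\frac12\sum|\Omega^N_{\alpha\beta}\rangle\langle\Omega^N_{\alpha\beta}|$, which is the infinite VBS state restricted to $N$ spins. Its string correlation is $-4/9$ at every distance \cite{dnr}, so that, as in the pure model \cite{ns,wy},
\begin{equation}
\Bigl\langle S^z_i\exp\Bigl(i\pi\sum_{i<k<l}S^z_k\Bigr)S^z_l\Bigr\rangle=-\frac49\langle n_in_l\rangle .
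\label{str}
\end{equation}
The average of (\ref{str}) over $i<l$ is $-4N(N-1)/[9L(L-1)]$. String order is thus present at any nonzero density, whatever the potential.

Singlet pairing is described by $O_i=\sum_mS^m_ib_{i+1,m}$. From $(S^m)_{pq}=-i\epsilon_{mpq}$ we get $\sum_{m,q}(S^m)_{pq}A^qA^m=(2/\sqrt3)A^p$. Hence $O_i$ maps $\psi\otimes\Omega^N$ to $(2/\sqrt3)(n_i\tilde b_{i+1}\psi)\otimes\Omega^{N-1}$, and $\psi\ge0$ gives
\begin{equation}
0\le\langle O_i^\dagger O_l\rangle=\tfrac43\langle\tilde b^\dagger_{i+1}n_in_l\tilde b_{l+1}\rangle
\le\tfrac43\langle\tilde b^\dagger_{i+1}\tilde b_{l+1}\rangle .
\label{pair}
\end{equation}

We now derive a lower bound on $\Delta$. The difficulty is that the charge sector may be gapless, and a broken valence bond costs no exchange energy while its two bosons stay apart. Let $h$ be the one-body operator $(hF)(i)=-t[F(i+1)+F(i-1)]+v_iF(i)$. We call an interval a {\it well of depth} $\eta>0$ if it supports a normalized $F\ge0$ with $\langle F,(h-\mu)F\rangle\le-\eta$. We will show that if every interval of $R$ sites is such a well, and $R^2\ge72t/\eta$, then
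\begin{equation}
\Delta\ge c_0\min\Bigl\{\frac\eta4,\ \frac J4e^{-12(16+M/t)R}\Bigr\},
\label{low}
\end{equation}
where $M=W+2|V|+J$ and $c_0>0$ is a numerical constant. The proof has three steps.

The first step eliminates the spins. Let $\gamma$ be the minimum over $N$ and $j$ of the lowest eigenvalue of $H_c+J\chi_j-E_0$. The $P_j$ with even $j$ commute. Let $\Pi_e$ project onto their common kernel, and define $\Pi_o$ likewise for odd $j$. Diagonalizing the even $P_j$, we have
\[
H_c-E_0+2J\sum_{j\ {\rm even}}\chi_jP_j\ge\gamma(1-\Pi_e).
\]
Averaging with the odd counterpart gives $H-E_0\ge\frac\gamma2(2-\Pi_e-\Pi_o)$. The open chain $\sum_jP_j$ has a gap $\epsilon_0>0$ independent of $N$ \cite{aklt}. The detectability lemma \cite{dl} then states that $\|\Pi_e\Pi_o\|\le(1+\epsilon_0/4)^{-1/2}$ on the orthogonal complement of the VBS states. Two projectors obey $\|\Pi_e+\Pi_o\|\le1+\|\Pi_e\Pi_o\|$, and therefore
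\begin{equation}
\Delta\ge c_0\gamma,\qquad c_0=\tfrac12\bigl[1-(1+\epsilon_0/4)^{-1/2}\bigr].
\end{equation}
We may now assume $\gamma\le\eta/4$. Fix the minimizing $N$ and $j$, put $G=H_c+J\chi_j-E_0-\gamma\ge0$, and let $\phi\ge0$ be normalized with $G\phi=0$. We write $(x,y)=(x_j,x_{j+1})$, and ${\rm Pr}$ for probabilities with respect to $\phi^2$.

The second step shows that $y-x$ cannot be large, since otherwise inserting a boson would lower the energy below $E_0$. Let $F_k$ be the orbital of the well $[kR+1,(k+1)R]$. Define $s_k(x)=\cos[\frac\pi2(x/R+2-k)]$ for $|x/R+2-k|<1$ and $s_k(x)=0$ otherwise, so that $\sum_ks_k^2=1$. Let $u(r)$ be 0 for $r\le5R$, 1 for $r\ge6R$, and linear in between. We set
\[
f_X=u(y-x)\sum_ks_k(x)F_k .
\]
This orbital is supported in $[x+2,y-2]$ and has norm $u$. Matrix elements of $h$ between different $F_k$ are nonpositive, so $\langle f_X,(h-\mu)f_X\rangle\le-\eta u^2$. A hop of boson $j$ or $j+1$ changes $f_X$ by at most $(1+\pi/2)/R<3/R$ in norm, and other hops leave it unchanged.

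Consider the $(N+1)$-boson state $\Phi(X\cup\{i\})=\phi(X)f_X(i)$. The inserted boson has no neighbor, and $\chi_j(X)=0$ wherever $f_X\ne0$. Using $G\phi=0$ to eliminate the diagonal terms, as in the standard ground-state representation, we obtain
\begin{align}
\langle\Phi,(H_c&-E_0-\gamma)\Phi\rangle=\sum_X\phi(X)^2\langle f_X,(h-\mu)f_X\rangle\nonumber\\
&+t\sum_{\langle X,X'\rangle}\phi(X)\phi(X')\|f_X-f_{X'}\|^2 ,
\end{align}
where $\langle X,X'\rangle$ runs over unordered pairs related by one hop. The left side is at least $-\gamma$. At most four hops contribute for each $X$, so the last term is at most $18t/R^2\le\eta/4$. Hence $\eta\sum_X\phi^2u^2\le\eta/2$, which implies
\begin{equation}
{\rm Pr}(y-x<6R)\ge1/2 .
\label{near}
\end{equation}

The third step converts (\ref{near}) into a probability of contact. Let $\phi_{xy}$ and $G_{xy}\ge0$ be the component of $\phi$ and the diagonal block of $G$ at fixed $(x,y)$. Put $w_{xy}=\|\phi_{xy}\|^2$ and $w_{xy}e_{xy}=\langle\phi_{xy},G_{xy}\phi_{xy}\rangle$. The off-diagonal blocks of $G$ are the hops of two bosons and have norm at most $4t$. Thus $G\phi=0$ gives $\sum w_{xy}e_{xy}\le4t$. By Markov's inequality and (\ref{near}), the pairs with $y-x<6R$ and $e_{xy}\le16t$ have total weight at least $1/4$.

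We expand $\phi=e^{-\tau G}\phi$ in imaginary-time paths, all of which have nonnegative weight. We keep only those in which boson $j$ rests at $x$, boson $j+1$ makes exactly $r=y-x-1$ hops, all to the left, and the other bosons stay outside $[x,y]$. The other bosons then follow precisely the paths of $e^{-\tau G_{xy}}$, and the diagonal energy exceeds that of $G_{xy}$ by at most $M$. As functions of the remaining coordinates,
\begin{equation}
\phi_{x,x+1}\ge\sum_y\frac{(t\tau)^r}{r!}\,e^{-M\tau}e^{-\tau G_{xy}}\phi_{xy}.
\end{equation}
We take $\tau=6R/t$, so that $(t\tau)^r/r!\ge1$ for $r<6R$. The terms are nonnegative, so the squared norm of their sum is at least the sum of their squared norms. Jensen's inequality gives $\|e^{-\tau G_{xy}}\phi_{xy}\|^2\ge w_{xy}e^{-2\tau e_{xy}}$. Summing over $x$, we find
\[
{\rm Pr}(y=x+1)\ge\tfrac14e^{-2\tau(M+16t)} .
\]
Since $H_c\ge E_0$ implies $\gamma\ge J\,{\rm Pr}(y=x+1)$, this proves (\ref{low}).

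The lowest sine wave on $R$ sites has energy at most $\mu_c+\pi^2t/R^2$, where
\begin{equation}
\mu_c=v_+-2t .
\end{equation}
For $\mu>\mu_c$ we can therefore choose $\eta=(\mu-\mu_c)/2$ and $R=\lceil12\sqrt{t/(\mu-\mu_c)}\,\rceil$ in (\ref{low}), with the result
\begin{equation}
\Delta\ge c\,\exp\bigl[-C\sqrt{t/(\mu-\mu_c)}\,\bigr].
\label{gap}
\end{equation}
The constants $c,C>0$ depend only on $t,J,V$ and $W$. In the pure system with $V>-2t$, any nonzero density requires $\mu>-2t$, as is seen from (\ref{ferro}) below. The spin gap is thus open at every doping $\delta<1$. The charge sector is the XXZ chain, whose TL liquid has a ``$4k_F$'' density correlation with exponent $2K$ and a boson correlation with exponent $1/2K$ \cite{hal2}. This realizes the spin-gap metal of \cite{fk} in a lattice model.

We now turn to randomness. Let the $v_i$ be independent and identically distributed, and let $v_-<v_+$ be the edges of the support. We assume $V>-2t$, and $\mu>v_--2t$ so that the chain is not empty. Our main results are the following.

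(A) For $\mu>\mu_c$, the bound (\ref{gap}) holds for every $L$ and every realization.

(B) For $\mu<\mu_c$, there are $0<z_1\le z_2<\infty$ such that, almost surely for all large $L$,
\begin{equation}
L^{-z_2}\le\Delta/t\le L^{-z_1}.
\label{grif}
\end{equation}

(C) Almost surely, $\limsup_{L\to\infty}\Delta$ vanishes at $\mu=\mu_c$ and tends to zero as $\mu\downarrow\mu_c$. For $V=0$ and small $\mu-\mu_c>0$, almost surely for all large $L$,
\begin{equation}
\Delta\le C'\exp\bigl[-c'\sqrt{t/(\mu-\mu_c)}\,\bigr],
\label{ess}
\end{equation}
with $c',C'>0$ independent of $\mu$. The form of (\ref{gap}) is thus optimal.

(D) For $V=0$ and any distribution with a bounded probability density, the disorder averages of $|\langle n_in_l\rangle-\langle n_i\rangle\langle n_l\rangle|$ and $\langle O_i^\dagger O_l\rangle$ decay exponentially in $|i-l|$, uniformly in $L$, for all $\mu$ and $J$.

Statement (A) has been proved above. For the lower bound in (B), note that a run of $r$ sites with $v_i$ close to $v_-$ is a well of some fixed depth $\eta$, if $r$ is a large constant. Let $p_0>0$ be the probability of such a run. An interval of $R$ sites contains none with probability at most $(1-p_0)^{\lfloor R/r\rfloor}$. For $R=\lceil a\ln L\rceil$ with $a$ large, the Borel-Cantelli lemma shows that (\ref{low}) applies almost surely for all large $L$. This gives $z_2$.

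All upper bounds follow by cutting the valence bond at a nearly empty site $i$ in the middle third of the chain. Write $(1-n_i)\psi=\sum_j\psi_j$, where $j$ is the number of bosons to the left of $i$. There are no matrix elements of $H_c$ between different $\psi_j$. From $(H_c-E_0)\psi=0$ we then have
\begin{align}
\sum_j\langle\psi_j,(H_c-E_0)\psi_j\rangle&=-\langle(1-n_i)\psi,H_cn_i\psi\rangle\nonumber\\
&\le2t\langle n_i\rangle^{1/2},
\label{cut}
\end{align}
and each term of the sum is nonnegative. For $1\le j\le N-1$ we combine $\psi_j$ with a product of two VBS states, on the first $j$ and the last $N-j$ spins, each having $S^z=1$. The resulting state has total spin at least 2. It costs no exchange energy, because $\chi_j\psi_j=0$.

The terms $j=0$ and $j=N$ have negligible weight. Let $\psi'$ be the component of $\psi$ with $[1,i]$ empty, and let $[1,i-1]$ contain $k$ mutually nonadjacent wells of depth $\eta$. Filling them cannot lower the energy below $E_0$, and only one bond connects $\psi'$ to $\psi-\psi'$. Hence
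\[
k\eta\|\psi'\|^2\le\langle\psi',(H_c-E_0)\psi'\rangle\le t\|\psi'\| .
\]
Almost surely $k\to\infty$ with $L$, and the same holds on the right of $i$. For large $L$ and $\langle n_i\rangle\le1/4$ the remaining $\psi_j$ thus have weight at least $1/2$, and (\ref{cut}) yields
\begin{equation}
\Delta\le4t\langle n_i\rangle^{1/2}.
\label{up}
\end{equation}

To estimate the density we write
\begin{equation}
H_c=\sum_iB_i+\sum_i(v_i-2t-\mu)n_i+t(n_1+n_L),
\label{ferro}
\end{equation}
with $B_i=t(1-T_i)+(V+2t)n_in_{i+1}\ge0$, where $T_i$ exchanges the sites $i$ and $i+1$. We trace out an interior interval $I=[a,b]$ in $\psi$ and replace it by the vacuum. This cannot lower the energy, and the two boundary bonds become $tn_{a-1}$ and $tn_{b+1}$. Therefore
\begin{equation}
\sum_{l=a-1}^{b}\langle B_l\rangle+\sum_{l\in I}(v_l-2t-\mu)\langle n_l\rangle\le t\langle n_{a-1}+n_{b+1}\rangle .
\label{void}
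\end{equation}

For $\mu<\mu_c$ choose $\theta>0$ such that $v_l\ge\mu+2t+\theta$ has probability $p>0$. Suppose that this inequality holds for $|l-i|\le k$, and let $N_r=\sum_{|l-i|\le r}\langle n_l\rangle$. Then (\ref{void}) gives $\theta N_r\le t(N_{r+1}-N_r)\le2t$ for $r\le k$, so that
\[
\langle n_i\rangle\le(2t/\theta)(1+\theta/t)^{-k}.
\]
For any $\kappa<1$, the middle third almost surely contains such a run of length $\kappa\ln L/\ln(1/p)$ for all large $L$. By (\ref{up}), any $z_1<\ln(1+\theta/t)/[4\ln(1/p)]$ is admissible. This completes the proof of (B).

Next let $\mu=\mu_c+\varepsilon$ with $\varepsilon\ge0$, and let $I$ be a run with $v_l\ge v_+-\theta$. By (\ref{void}), $\sum\langle B_l\rangle\le2t+(\theta+\varepsilon)|I|$. On a block of $r$ sites, a zero mode of $\sum B_l$ is invariant under permutations and has no adjacent bosons, so it contains at most one boson. Hence $\sum B_l\ge\beta_r(N_{\rm block}-1)$ with some $\beta_r>0$. If $r$ divides $|I|$, the mean density in $I$ is at most
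\[
1/r+(\theta+\varepsilon+2t/|I|)/\beta_r .
\]
Arbitrarily long runs occur for every $\theta>0$. Taking $r$ large, and then $\theta$, $\varepsilon$ and $1/|I|$ small, we obtain the first part of (C) from (\ref{up}).

The proof of (\ref{ess}) requires a barrier together with two Bragg mirrors. We set $t=1$ and $V=0$. Then $\langle n_i\rangle\le\sum_{E\le\mu}u_E(i)^2$, where the $u_E$ are the normalized eigenfunctions of $h$. They obey
\[
u(l+1)+u(l-1)=(2+d_l)u(l),
\]
with $d_l=v_l-v_++\omega$ and $\omega=\mu_c-E\ge-\varepsilon$. Fix $\omega_0>0$ with $\omega_0+2\sqrt{\omega_0}\le W/4$ and an integer $q\ge\max(2,16/W)$. Let $\ell=\lfloor1/(2\sqrt\varepsilon)\rfloor$, with $\varepsilon\le\min(W/8,\omega_0/2)$ so small that $\ell\ge q$. We mark $2\ell$ sites, the central two at distance $\ell$ and all other consecutive ones at distance $q$. We require $v_l\le v_-+\varepsilon$ on the marked sites and $v_l\ge v_+-\varepsilon$ between them. This pattern has positive probability, so it almost surely occurs in the middle third for all large $L$. Let $i$ be its center, and let $u_*$ be the maximum of $|u|$ on the pattern.

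If $\omega\ge\omega_0$, then $d_l\ge\omega_0/2$ inside the central segment. Iterating the eigenvalue equation gives $|u(i)|\le(1+\omega_0/4)^{-\lfloor\ell/2\rfloor}u_*$.

If $\omega<\omega_0$, then $-2\varepsilon\le d_l\le\omega_0$ on the unmarked sites. On a segment of $r$ steps, $r=q$ or $\ell$, write $u(l)=\alpha_lu(0)+\beta_lu(r)$. The coefficients are entries of the Dirichlet Green's function, so they are positive and decrease with each $d_l$. We compare them with the solutions for constant $d=-2\varepsilon$ and $d=\omega_0$. These are $\sin k(r-l)/\sin kr$ with $kr\le1$, and $\sinh\lambda(r-l)/\sinh\lambda r$ with $\lambda\le\sqrt{\omega_0}$, together with their mirror images. We find
\[
\alpha_l,\beta_l\le1,\quad\beta_1\le2/r,\quad\alpha_1\ge1-\sqrt{\omega_0}-1/r .
\]
Let $U$ be the value of $u$ at an interior marked site, and $U_\pm$ the values at the neighboring marked sites. The eigenvalue equation there reads
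\[
(2+d-\alpha_1-\alpha_1')U=\beta_1U_++\beta_1'U_- ,
\]
where primes refer to the segment on the left. The coefficient of $U$ is at most $\omega_0-W+\varepsilon+2\sqrt{\omega_0}+2/q\le-W/2$. Hence $|U|\le\frac12\max|U_\pm|$, and iterating outward from the central segment gives $|u(i)|\le2^{2-\ell}u_*$.

In both cases $u(i)^2$ is exponentially small in $\ell$ relative to the sum of $u^2$ over the pattern. Summing over eigenfunctions and using completeness, we get $\langle n_i\rangle\le C_1\ell e^{-c_1\ell}$ with constants $c_1,C_1>0$ independent of $\varepsilon$. Together with (\ref{up}) this proves (\ref{ess}).

Statement (D) follows from the factorization and two known theorems. For independent $v_i$ with a bounded, compactly supported probability density, the average of $\sum_E|u_E(i)u_E(l)|$ decays exponentially in $|i-l|$, uniformly in $L$ \cite{ks}. For $i\ne l$ the connected density correlation is minus the square of the matrix element of the Fermi projector, so it obeys the same bound. The eigenfunction bound also implies exponential decay of the averaged transverse correlation $\langle\tilde b_i^\dagger\tilde b_l\rangle$ of the random-field XX chain \cite{kp,sw}. By (\ref{pair}), the singlet pairing correlation decays as well.

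These results fix the phase boundary in terms of the doping. For a symmetric distribution, $\delta=1/2$ is the particle-hole symmetric point $\mu=V$, and the gap closes exactly at
\begin{equation}
v_+=2t+V ,
\end{equation}
independently of $J$ and of the shape of the distribution. For $V=0$ the gap is open for $\delta<\delta_c$ and closed for $\delta>\delta_c$, where
\begin{equation}
\delta_c=1-{\cal N}(v_+-2t)
\end{equation}
and ${\cal N}$ is the integrated density of states of $h$. The spectrum of $h$ extends beyond $\mu_c$ on both sides, so $0<\delta_c<1$. Light doping thus preserves the gap however strong the bounded randomness is. The region (B) keeps the string order (\ref{str}). It is the analogue of the gapless Haldane phase of random-bond spin chains \cite{hy}, with weak links supplied by rare, nearly empty sites like those studied in the random-field chain \cite{cl}.

Statements (A) and (D) hold together for arbitrarily weak randomness. The spin gap and the string order are then intact, yet both power laws of the TL liquid are lost. Indeed, the charge correlations do not depend on $J$ at all. This is a counterexample to the depinning mechanism proposed in \cite{fk}, and it agrees with \cite{og}. The potential couples to the $4k_F$ density wave, which carries no spin and is not suppressed by a spin gap.

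What decides the localization is the random-field XXZ chain $H_c$. Renormalization group arguments make weak randomness irrelevant only for $K>3/2$, that is, for $-2t<V<-t$ at $\delta=1/2$ \cite{gs,df}. Accepting this criterion, a Haldane metal stable against weak randomness exists in that window, and (A) guarantees its spin gap. We have not proved the criterion, and our proof of localization covers only $V=0$. We have also not determined the exact exponent in (\ref{grif}). The lower bound (\ref{low}) relies on the VBS form of the exchange, and we do not claim it for the Heisenberg form.

We finally comment on Gaussian randomness, the distribution used in \cite{fk}. The upper bound in (B) did not use boundedness, so a Gaussian site potential of any variance closes the gap of (\ref{ham}). A simple rare-region argument extends this to the Hund-coupled Hubbard chains themselves, with $U\ge0$ and $J_H<0$. Let $\epsilon_i$ be the Gaussian site energy, common to both chains and measured from the chemical potential. For any $s$ and $\Lambda$, a long chain almost surely contains $s$ disjoint triples of sites with $|\epsilon_i|<|J_H|/8$ and $\epsilon_{i\pm1}\ge\Lambda+|J_H|$. Remove the hopping $T$ into and out of the sites $i\pm1$, for which $\|T\|\le16st_0$. In the ground states of the remaining Hamiltonian these sites are empty and each site $i$ holds a free triplet. One of these states has spin at least $s$, and $T$ has zero expectation in it. Occupying any site $i\pm1$ costs at least $\Lambda$, so restoring $T$ lowers the ground-state energy by at most $\|T\|^2/(\Lambda-\|T\|)$. Letting $\Lambda\to\infty$, we see that at fixed chemical potential states of arbitrarily large spin approach the ground-state energy as $L\to\infty$.

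In ${\rm Y}_{2-x}{\rm Ca}_x{\rm BaNiO}_5$, doping produces both localized carriers and magnetic states inside the gap \cite{dt}. The holes in this compound carry spin $1/2$, so (\ref{ham}) does not describe it directly. Our results show, however, that the two observations are separate effects. Localization need not fill the Haldane gap, and filling the gap need not destroy the hidden order.

\begin{thebibliography}{99}
\bibitem{hal} F. D. M. Haldane, Phys. Rev. Lett. {\bf 50}, 1153 (1983).
\bibitem{aklt} I. Affleck, T. Kennedy, E. H. Lieb, and H. Tasaki, Commun. Math. Phys. {\bf 115}, 477 (1988).
\bibitem{oai} OpenAI, {\it The periodic spin-one Haldane gap}, preprint (2026), github.com/openai/math.
\bibitem{dt} J. F. DiTusa {\it et al.}, Phys. Rev. Lett. {\bf 73}, 1857 (1994).
\bibitem{fk} S. Fujimoto and N. Kawakami, Phys. Rev. B {\bf 52}, 6189 (1995).
\bibitem{lau} P. Laurell, J. Herbrych, G. Alvarez, and E. Dagotto, Phys. Rev. B {\bf 110}, 064515 (2024).
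\bibitem{nis} S. Nishimoto, arXiv:2609.11591.
\bibitem{og} E. Orignac and T. Giamarchi, Phys. Rev. B {\bf 56}, 7167 (1997).
\bibitem{za} S. Zhang and D. P. Arovas, Phys. Rev. B {\bf 40}, 2708 (1989).
\bibitem{ns} Y. Nishiyama and M. Suzuki, arXiv:cond-mat/9511035.
\bibitem{wy} Q.-R. Wang and P. Ye, arXiv:1310.6496.
\bibitem{os} M. Ogata and H. Shiba, Phys. Rev. B {\bf 41}, 2326 (1990).
\bibitem{dnr} M. den Nijs and K. Rommelse, Phys. Rev. B {\bf 40}, 4709 (1989).
\bibitem{dl} A. Anshu, I. Arad, and T. Vidick, Phys. Rev. B {\bf 93}, 205142 (2016). The lemma originates with D. Aharonov, I. Arad, Z. Landau, and U. Vazirani, Proc. 41st ACM STOC (2009).
\bibitem{hal2} F. D. M. Haldane, Phys. Rev. Lett. {\bf 45}, 1358 (1980).
\bibitem{ks} H. Kunz and B. Souillard, Commun. Math. Phys. {\bf 78}, 201 (1980); M. Aizenman and S. Warzel, {\it Random Operators} (AMS, Providence, 2015), Chap. 12.
\bibitem{kp} A. Klein and J. F. Perez, Commun. Math. Phys. {\bf 128}, 99 (1990).
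\bibitem{sw} R. Sims and S. Warzel, Commun. Math. Phys. {\bf 347}, 903 (2016).
\bibitem{hy} R. A. Hyman and K. Yang, Phys. Rev. Lett. {\bf 78}, 1783 (1997).
\bibitem{cl} J. Colbois and N. Laflorencie, arXiv:2305.10574.
\bibitem{gs} T. Giamarchi and H. J. Schulz, Phys. Rev. B {\bf 37}, 325 (1988).
\bibitem{df} C. A. Doty and D. S. Fisher, Phys. Rev. B {\bf 45}, 2167 (1992).
\end{thebibliography}

\end{document}
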